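\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Eigenvalue density and level statistics of dense partially random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dense graphs on a ring or a torus in which neighbouring vertices are joined with probability $p_1$ and all other pairs with probability $p_2$. Their adjacency spectrum has been described as a semicircle plus a discrete set of large eigenvalues. We prove that both parts follow a single density, the semicircle convolved with a Lorentzian, whose width we find in every dimension. On a ring where the neighbourhoods cover a rational fraction of the $N$ vertices, this density counts the eigenvalues in any interval with an error below $N^\delta$, for every $\delta>0$. The error of the two-part description is of order $\sqrt N$. For these rings we also prove that the level statistics at the edge of the semicircle are those of the bulk of the Gaussian orthogonal ensemble. They persist up to a relative distance $N^{-\delta}$ outside the semicircle and fail at any fixed relative distance. As applications we obtain the number of large eigenvalues and the shape of the edge.
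\end{abstract}

\maketitle

\section{Introduction}

Networks that are neither regular nor completely random are often modelled by disordering a lattice, as in the small world graphs of Watts and Strogatz~\cite{WS}. Their adjacency spectrum shows traces of both ingredients~\cite{farkas}. Meunier and O'Rourke~\cite{MO} recently proved that it tends to a semicircle when the number of shortcuts per vertex diverges. In that limit, however, all information about the lattice is lost.

Risau-Gusman~\cite{RG} introduced a dense version of the model, the {\it dense partially random graph} (DPRG). From the moments of the adjacency matrix he found, on a ring, of order $\sqrt N$ large eigenvalues that are rescaled eigenvalues of the substrate. For the others he proposed a semicircle. He checked it numerically and through the fourth moment on the ring, and conjectured it in higher dimensions.

Much has since been proved about sums of a random and a deterministic matrix. For a perturbation of finite rank the outlying eigenvalues are understood in detail~\cite{KYout,CCH}. For growing rank, outliers separated from the semicircle have been located to leading order~\cite{huang,ABK}. Local laws allow nonconstant variances when the expectation is bounded on the scale of the noise~\cite{EKS}, and bulk universality is known for regular deformations~\cite{LSSY}. The closest result is the local law of Cipolloni, Erd\H{o}s and Henheik~\cite{CEH}, which allows an arbitrary expectation but requires identically distributed noise. It leaves the density defined by an implicit equation.

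A DPRG has nonconstant variances and an unbounded expectation. Its large eigenvalues also accumulate at the edge of the semicircle, with no gap between the two parts. In this article we obtain a closed formula for the whole spectrum, including the region where the parts meet, and we determine the level statistics in that region.

Section~\ref{sec:model} defines the model. The density is obtained in Sec.~\ref{sec:spectrum} and the level statistics in Sec.~\ref{sec:stat}. Applications and conclusions follow in Secs.~\ref{sec:appli} and~\ref{sec:conclu}. The resolvent estimate that we need is proved in the Appendix.

\section{The model}\label{sec:model}

The vertices are the $N=L^d$ points of $\mathbb Z_L^d$. The neighbourhood of a vertex is the box centred on it with odd sides $k_i=\gamma_iL+O(1)$, where $0<\gamma_i<1$. We put $\gamma=\prod_i\gamma_i$. Distinct vertices are joined independently, with probability $p_1$ if they are neighbours and $p_2$ otherwise. We fix $d$, the $\gamma_i$ and $p_1\ne p_2$ in $(0,1)$, and let $L\to\infty$.

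Let $A$ be the adjacency matrix, with eigenvalues $\lambda_i$. The radius of the semicircle is $\sigma=2s$, where
\[
s^2=\sum_b\Var A_{ab}\sim N[\gamma p_1(1-p_1)+(1-\gamma)p_2(1-p_2)].
\]
We write $H=(A+p_1)/s=D+W$ with $D=\E H$. The eigenvalues of $D$ are
\begin{equation}
\theta_j=\frac{p_1-p_2}{s}\prod_{i=1}^d\phi_i(j_i)+\frac{p_2N}{s}\delta_{j0},\qquad
\phi_i(j)=\frac{\sin(\pi jk_i/L)}{\sin(\pi j/L)},\qquad \phi_i(0)=k_i .
\end{equation}

We call $\gamma$ {\it Diophantine} if for every $\delta>0$ there is $c>0$ such that $|k\gamma-l|\ge ck^{-1-\delta}$ for all integers $k\ge1$ and $l$. Almost all numbers are Diophantine, and so are all algebraic irrationals by Roth's theorem. We set $\vartheta=0$ for rational $\gamma$ and $\vartheta=2/5$ for Diophantine $\gamma$.

Throughout, $\delta>0$ is a small constant, $\av B=N^{-1}\Tr B$, and $\lesssim$ and $\asymp$ hide constant factors. We write $\|B\|_1$ and $\|B\|_2$ for the trace and Hilbert--Schmidt norms. An event has {\it high probability} if its complement has probability $O(N^{-C})$ for every $C$. The notation $X\prec Y$ means that $|X|\le N^\delta Y$ with high probability for every $\delta>0$.

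\section{Spectrum of the graph}\label{sec:spectrum}

Let $\bar c(\gamma)$ be the mean of $|\sin\pi j\gamma|$ over the integers $j$. It equals $2/\pi$ for irrational $\gamma$, and $q^{-1}\cot(\pi/2q)$ if $\gamma$ has reduced denominator $q$. Let $B_d$ be the density at $d/2$ of a sum of $d$ independent uniform variables on $[0,1]$, so that $B_1=B_2=1$ and $B_3=3/4$. Define
\begin{equation}
\Gamma=|p_1-p_2|\,B_d\Big(\frac2\pi\log L\Big)^{d-1}\prod_{i=1}^d\bar c(\gamma_i),\qquad
\rho(\lambda)=\frac{2}{\pi\sigma^2}\Big[\Re\sqrt{\sigma^2-(\lambda+p_1+i\Gamma)^2}-\Gamma\Big].
\label{eq.rho}
\end{equation}
This is the semicircle centred at $-p_1$, convolved with a Lorentzian of half width $\Gamma$. Our first result is that, {\it for every $\delta>0$ and with high probability,}
\begin{equation}
\sup_x\Big|\#\{i:\lambda_i>x\}-N\int_x^\infty\rho\Big|\le
\begin{cases}
N^{\delta}& d=1,\ \gamma\text{ rational},\\
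N^{1/5+\delta}& d=1,\ \gamma\text{ Diophantine},\\
o\big(\sqrt N\log^{d-1}N\big)&\text{all $d$ and all }\gamma_i .
\end{cases}
\label{eq.main}
\end{equation}
The first line is optimal up to the factor $N^\delta$, since a counting function has unit jumps.

The proof compares the substrate with a Cauchy law. Let $\nu$ be the empirical distribution of the $\theta_j$, and let $\nu_0$ be the centred Cauchy law of half width $\epsilon=\Gamma/s$. Put $\mathcal D(x)=\nu(x,\infty)-\nu_0(x,\infty)$. We call a sequence $r$ {\it admissible} if $r\ge N^{-1+\delta}$ for some $\delta>0$ and, for large $N$,
\begin{equation}
\sup_{|x|\ge1/4}|\mathcal D(x)|+\int_{-1/4}^{1/4}|x\mathcal D(x)|\,dx+\Big|\int_{-1/4}^{1/4}\mathcal D(x)\,dx\Big|\le r .
\label{eq.adm}
\end{equation}
With the notation $[y]_x=\max(-x,\min(y,x))$, the last integral equals $\int[\theta]_{1/4}\,d\nu$. We find admissible values of $r$ in Secs.~\ref{sec:circ} and~\ref{sec:high}. In Sec.~\ref{sec:dprg} we show that the left side of Eq.~(\ref{eq.main}) is $O(Nr)$.

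\subsection{Circulant graphs}\label{sec:circ}

Let $d=1$, $c_j=\sin(\pi j\gamma)/(\pi j)$ and $c_0=\gamma$. Then $\phi(j)=Lc_j+O(1)$ uniformly for $|j|\le L/2$. We claim that $\mathcal N_\pm(X)=\#\{j\in\mathbb Z:\pm c_j>1/X\}$ satisfies
\begin{equation}
\mathcal N_\pm(X)=\frac{\bar c(\gamma)}{\pi}X+
\begin{cases}o(X)&\text{for every }\gamma,\\ O(1+X^{\vartheta+\delta})&\text{for rational or Diophantine }\gamma.\end{cases}
\label{eq.count}
\end{equation}
For rational $\gamma$ one counts each residue class modulo $2q$, with error $O(1)$. For irrational $\gamma$ the first line follows from the equidistribution of $j\gamma$ modulo 2.

For Diophantine $\gamma$ we use the classical smoothing method for lattice points. Up to $O(1)$, $\mathcal N_+/2$ is the number of points of the lattice $\{(j/X,j\gamma-2l)\}$, of covolume $2/X$, in the convex set $\Omega=\{(t,u):0<u<1,\ 0<\pi t<\sin\pi u\}$, of area $2/\pi^2$. The divergence theorem gives
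\[
|\widehat{1_\Omega}(\xi)|\lesssim|\xi|^{-1}(1+|\xi_2|)^{-1/3}.
\]
Here the straight side is integrated directly. On the curved side one of the first three derivatives of the phase is of order $|\xi|$ at each point, so van der Corput's lemma~\cite{stein} applies.

The dual lattice consists of the vectors $(X(l-k\gamma/2),k/2)$. Those with $|\xi_2|\le K$, where $K\ge1$, have first coordinates separated by at least $cXK^{-1-\delta}$. Hence $O(RK^{1+\delta}/X)$ nonzero dual vectors have $|\xi_1|\le R$ and $|\xi_2|\le K$. Now bound $1_\Omega$ above and below by indicators of dilates of $\Omega$, mollified on a scale $1/Y$, and apply Poisson summation. The zero vector gives the main term with error $O(X/Y)$. A dyadic sum over $K\lesssim R$ bounds the other terms by $O(Y^{2/3+\delta})$. The choice $Y=X^{3/5}$ proves the claim for $\mathcal N_+$. Replacing $\gamma$ by $-\gamma$ proves it for $\mathcal N_-$.

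We also need a truncated mean. Let
\[
I(y)=\sum_j\big(c_j-[c_j]_y\big)=\int_y^\infty(\mathcal N_+-\mathcal N_-)(1/u)\,du .
\]
Only the terms with $|j|\le1/y$ contribute. As $y\to0$ the sum of these $c_j$ tends to 1, being the Fourier series of the indicator of an interval at its centre. The sum of the terms $[c_j]_y=y[\sin(\pi j\gamma)/(\pi jy)]_1$ tends to 0, because $\sin\pi j\gamma$ has an asymptotically symmetric distribution on long blocks of integers. Thus $I(y)\to1$. In the second case of Eq.~(\ref{eq.count}) the integral gives the rate $I(y)=1+O(y^{1-\vartheta-\delta})$.

Regard $\phi$ as a random variable, with $j$ uniform on $\mathbb Z_L$. Its mean is 1, and only $O(L/x)$ of its values exceed $x$ in modulus. Therefore, for $C\le x\le L$,
\begin{equation}
J(x)\equiv\E[\phi]_x=1-I(x/L)+O(1/x).
\label{eq.J}
\end{equation}
For rational or Diophantine $\gamma$ this bounds the last term of Eq.~(\ref{eq.adm}) by $O(N^{-1+(\vartheta+\delta)/2})$. For $x\ge2C$, the number of $j$ with $\pm\phi(j)>x$ lies between $\mathcal N_\pm(L/(x+C))$ and $\mathcal N_\pm(L/(x-C))$, so
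\[
|\mathcal D(x)|\lesssim\min\Big\{1,\ \frac1{Nx^2}+\frac1N\Big(1+\frac{\sqrt N}{|x|}\Big)^{\vartheta+\delta}\Big\}.
\]
It follows that $r=N^{-1+\vartheta/2+\delta}$ is admissible for every $\delta>0$.

\subsection{Dense partially random graphs}\label{sec:dprg}

Now let $d$ be arbitrary and $r$ admissible. For $z=E+i\eta$ with $\eta>0$, Pastur's equation~\cite{pastur,BV}
\begin{equation}
m=\int\frac{d\nu(\theta)}{\theta-\omega},\qquad \omega=z+m,
\label{eq.pastur}
\end{equation}
has a unique solution with $\Im m>0$. It is the Stieltjes transform of the free convolution of $\nu$ with the semicircle on $[-2,2]$. For $\nu_0$ the integral is $-1/(\omega+i\epsilon)$. As in Lloyd's model~\cite{lloyd}, the solution is then
\[
m_0(z)=m_{\rm sc}(z+i\epsilon),\qquad m_{\rm sc}(z)=\tfrac12\big(-z+\sqrt{z^2-4}\big),
\]
which is the transform of $\rho$ in the units of $H$.

Put $\beta=\Im\omega$ and $M=(D-\omega)^{-1}$. The imaginary part of Eq.~(\ref{eq.pastur}) gives
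\begin{equation}
\av{|M|^2}=\int\frac{d\nu}{|\theta-\omega|^2}=1-\frac\eta\beta<1 .
\label{eq.ward0}
\end{equation}
Since $\sum_j|\phi_i(j)|\lesssim L\log L$, the measure $\nu$ concentrates at 0, and hence $|\omega|\ge3/4$ for large $N$. The same holds for the solutions $m_u,\omega_u$ belonging to $(1-u)\nu_0+u\nu$, $0\le u\le1$.

Let $\mathcal G(\omega)=\int\mathcal D(x)(x-\omega)^{-1}dx$. For $|\omega|\ge1/2$ we have $|\Im\mathcal G|\lesssim r$. Indeed, the Poisson kernel has bounded integral on $|x|\ge1/4$, and on the remaining interval $(x-\omega)^{-1}=-\omega^{-1}+O(|x|)$. Derivative bounds for harmonic functions then give, for $|\omega|\ge3/4$,
\begin{equation}
\int\frac{d(\nu-\nu_0)}{\theta-\omega}=-\mathcal G'(\omega)=O(r/\beta),\qquad \mathcal G''(\omega)=O(r/\beta^2).
\label{eq.G}
\end{equation}
Differentiating Eq.~(\ref{eq.pastur}) gives $\partial_um_u=-\partial_z\mathcal G(\omega_u(z))$. We integrate over $u$ and along a vertical line, on which $\mathcal G\to0$ at infinity. For every $\eta_1>0$ this yields
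\begin{equation}
\Big|\int_{\eta_1}^\infty\Re(m-m_0)(E+i\eta)\,d\eta\Big|=\Big|\int_0^1\Im\mathcal G(\omega_u(E+i\eta_1))\,du\Big|\lesssim r .
\label{eq.det}
\end{equation}

It remains to compare $m$ with $g=\av G$, where $G=(H-z)^{-1}$. Define
\[
\alpha=|1-\av{M^2}|\ge\eta/\beta,\qquad \chi=\av{|M|^3},\qquad \mu=\alpha+\min(\beta,1)+\beta\chi\le4 .
\]
The Appendix proves the following local law. {\it Fix $\tau>0$, and let $\kappa\ge1$ and $\eta\le N^3$. If $N\eta\beta\ge N^\tau\kappa^4$ at $z$, and $\mu\le\kappa\alpha$ on the vertical half line starting at $z$, then}
\begin{equation}
g-m\prec\frac{\kappa^3}{N\eta}.
\label{eq.local}
\end{equation}

To bound $\kappa$, suppose $\beta\ge\epsilon$ and $\eta\le1$, and put $\tilde m=-1/(\omega+i\epsilon)$. By Eq.~(\ref{eq.G}),
\[
\Im\tilde m=\beta-\eta+O(r/\beta),\qquad
1-|\tilde m|^2=\frac{\eta+\epsilon+O(r/\beta)}{\beta+\epsilon},\qquad
|1-\tilde m^2|=\alpha+O(r/\beta^2).
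\]
The third quantity is at least as large as each of the first two. Splitting the integral for $\chi$ at $|\theta|=1/2$ and integrating $\nu-\nu_0$ by parts gives $\beta\chi\lesssim\beta+\epsilon/\beta+r/\beta^2$. Hence
\begin{equation}
\mu+\frac{\eta+\epsilon}{\beta}\lesssim\alpha+\frac r{\beta^2}\le\alpha\Big(1+\frac{r}{\eta\beta}\Big).
\label{eq.stab}
\end{equation}
This also holds for $\eta\ge1$, where $\alpha\ge1/2$.

Let $r\ge N^{-1+\delta}$ and $r'=rN^{-\delta/10}$. The product $\eta\beta$ increases with $\eta$. Where $\eta\beta\ge r'$ we have $\beta\ge\sqrt{r'}\gg\epsilon$, so Eq.~(\ref{eq.local}) applies with $\kappa=CN^{\delta/10}$. It gives $|g-m|\le r'/\eta$. By a union bound on a fine grid, this holds with high probability simultaneously for all such $z$ with $|E|\le 2N$ and $\eta\le N^3$.

Below this region, monotonicity gives $\eta\Im g,\ \eta\Im m\le2r'$. Thus $|g'|,|m'|\le2r'/\eta^2$, and again $|g-m|\lesssim r'/\eta$. For $\eta\ge N^3$ we have $|g-m|\lesssim N/\eta^2$, as both measures are supported in $[-N,N]$. Together with Eq.~(\ref{eq.det}) this shows that
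\[
\int_{N^{-3}}^\infty\Re(g-m_0)(E+i\eta)\,d\eta=O(r'\log N+r)=O(r).
\]
The left side is the integral of $\arctan(N^3(x-E))$ against the difference of the two measures. Outside $|x-E|\le1/N$ this function is within $N^{-2}$ of a step, and the measure of $m_0$ has bounded density. The two distribution functions therefore differ by $O(r)$. This proves the first two lines of Eq.~(\ref{eq.main}).

\subsection{Higher dimensional substrates}\label{sec:high}

For the last line we need an admissible $r=o(\epsilon)$. The argument includes $d=1$ with arbitrary $\gamma$. For one factor $\phi=\phi_i$, let $t_\pm(x)=x\,\mathbb P(\pm\phi>x)$. By Sec.~\ref{sec:circ} the functions $t_\pm$ and $J$ are uniformly bounded, and
\[
(t_\pm,J)\to(0,0)\ \text{ if }x\to0,\qquad
(t_\pm,J)\to(\bar c(\gamma_i)/\pi,0)\ \text{ if }1\ll x\ll L,\qquad
(t_\pm,J)=(0,1)\ \text{ if }x\ge L .
\]
Integrating the tails gives $\E|\phi|\sim(2\bar c(\gamma_i)/\pi)\log L$. It also shows that, under the law weighted by $|\phi|$, the pair $(\operatorname{sgn}\phi,\log|\phi|/\log L)$ tends to a fair sign and an independent uniform variable on $[0,1]$.

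Let $\Pi=\phi_1\cdots\phi_{d-1}$. The factors are independent, so
\[
x\,\mathbb P(\pm\Pi\phi_d>x)=\E\big[|\Pi|\,t_{\pm\operatorname{sgn}\Pi}(x/|\Pi|)\big],\qquad
\E[\Pi\phi_d]_x=\E\big[\Pi\,J(x/|\Pi|)\big].
\]
Take $x\asymp\sqrt N$. Under the law weighted by $|\Pi|$, the exponent $\log(x/|\Pi|)/\log L$ tends to $d/2$ minus a sum of $d-1$ uniform variables. It lies in $(0,1)$ with limiting probability $B_d$. The first expectation is therefore asymptotic to $B_d\,\bar c(\gamma_d)\E|\Pi|/\pi$. The second is $o(\E|\Pi|)$, because $J\to0$ if $d=1$ and the sign averages out if $d>1$.

Thus $\mathcal D(x)=o(\epsilon)$ for each $x\ne0$, and the last term of Eq.~(\ref{eq.adm}) is $o(\epsilon)$. The bound on $t_\pm$ gives $|x\mathcal D(x)|\lesssim\epsilon$ for all $x$. Monotonicity of the tails now controls the first term of Eq.~(\ref{eq.adm}), and dominated convergence controls the second. This completes the proof of Eq.~(\ref{eq.main}).

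\section{Level statistics}\label{sec:stat}

For a deterministic $\lambda_*$, which may depend on $N$, consider the unfolded eigenvalues
\[
x_i=\pi N\rho(\lambda_*)(\lambda_i-\lambda_*).
\]
Let ${\rm Sine}_1$ be the bulk point process of the Gaussian orthogonal ensemble (GOE), with density $1/\pi$. Our second result is that {\it the process $\{x_i\}$ converges in law to ${\rm Sine}_1$, in the vague topology, if for some $\delta>0$}
\begin{align}
|\lambda_*|&\le(1-\delta)\sigma, &&\text{for any $d$ and $\gamma_i$, or}\label{eq.bulk}\\
|\lambda_*|&\le(1+N^{-\vartheta-\delta})\sigma, &&\text{for $d=1$ and rational or Diophantine $\gamma$.}\label{eq.edge}
\end{align}
{\it For the rings in Eq.~(\ref{eq.edge}), convergence fails if $|\lambda_*|/\sigma$ tends to a constant larger than 1.}

Equation~(\ref{eq.edge}) includes $\lambda_*=\sigma$, where a dense Erd\H{o}s--R\'enyi graph has Tracy--Widom statistics. For rational $\gamma$, the range in Eq.~(\ref{eq.edge}) is optimal up to the factor $N^{-\delta}$.

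We use the criterion of Bourgade and Huang (Ref.~\cite{BH}, Theorem 1.9) in the following special case. Let $h(w)$ be $\sum_i(x_i-w)^{-1}$ plus a real constant, with all moments finite. Suppose that for each $k\ge0$
\begin{equation}
\E\Big[\big(h(w)^2+1+h'(w)\big)\prod_{j=1}^kh(w_j)
+2\sum_{j=1}^k\partial_{w_j}\frac{h(w)-h(w_j)}{w-w_j}\prod_{l\ne j}h(w_l)\Big]\to0,
\label{eq.loop}
\end{equation}
uniformly for arguments in compact subsets of $\mathbb C\setminus\mathbb R$. Then $\{x_i\}$ converges to ${\rm Sine}_1$.

\subsection{Local density}\label{sec:locdens}

Let $\beta_0=\eta+\Im m_0$, and suppose that $(\eta+\epsilon)\beta_0\gg r$ at $z$. This condition persists above $z$. It implies $\beta_0\gg\epsilon$, since $r\gg\epsilon^2$.

As long as $\beta\ge\beta_0/2$, the number $e=-\mathcal G'(\omega)$ is $o(\eta+\epsilon)$, and Eq.~(\ref{eq.pastur}) is equivalent to $m=m_{\rm sc}(z+i\epsilon+e)+e$. The bound $|m_{\rm sc}'(z)|\le\Im m_{\rm sc}(z)/\Im z$ then gives $m=m_0+o(\beta_0)$. By continuity from large $\eta$, this holds down to $z$. Equation~(\ref{eq.stab}) now gives
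\begin{equation}
m=m_0+o(\beta_0),\qquad \mu\lesssim\alpha,\qquad |m'|\le1/\alpha\lesssim\beta/\epsilon .
\label{eq.reg}
\end{equation}

From here on $E=(\lambda_*+p_1)/s$ and $\varrho=\Im m_0(E)=\pi s\rho(\lambda_*)$. Under Eq.~(\ref{eq.bulk}) we have $\varrho\asymp1$. Under Eq.~(\ref{eq.edge}), where we may take $\delta<1/10$, we have $\varrho\gtrsim\epsilon N^{(\vartheta+\delta)/2}$. In both cases $\epsilon\varrho\gg r$ for some admissible $r$. Hence Eq.~(\ref{eq.reg}) holds for $|z-E|\le\epsilon/2$, with $\beta\asymp\varrho$, and there we can use Eq.~(\ref{eq.local}) with bounded $\kappa$.

Choose a small positive power $n$ of $N$ with $N\epsilon\varrho\ge n^{10}$, so that $\sqrt N\varrho\ge n^9$. Set
\[
\ell=\frac n{N\varrho},\qquad \ell'=\sqrt n\,\ell,\qquad t=\frac{n^3}{N\varrho^2},\qquad m_*=m(E+i\ell).
\]
Then $\Im m_*\sim\varrho$. For $|\Re z-E|\le3\ell'$ we have
\begin{align}
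g-m_*&\prec\varrho/n &&\text{if }\Im z\asymp\ell,\label{eq.meso}\\
g-m_*\prec\varrho,\qquad G_{ab}&\prec1,\qquad \|Ge_a\|^2\prec\varrho/\Im z &&\text{if }1/(N\varrho)\lesssim\Im z\le\ell',\label{eq.micro}
\end{align}
where $e_a$ is a coordinate vector. The second line uses Eqs.~(\ref{eq.apriori}) and~(\ref{eq.transfer}) of the Appendix, with $\tau$ arbitrarily small.

\subsection{Loop equations}

We first give the matrix a small Gaussian component. Let $X$ be an independent GOE matrix with $\E X_{ab}^2=(1+\delta_{ab})/N$, and let $S_{ab}=\E W_{ab}^2$. Define $H^t=H'+\sqrt t\,X$, where $H'_{aa}=D_{aa}$ and, for $a\ne b$,
\[
H'_{ab}=D_{ab}+\Big(1-\frac{2t}N-\frac t{NS_{ab}}\Big)^{1/2}W_{ab}.
\]
The variances remain translation invariant, with row sums 1. The Appendix therefore applies, and Eqs.~(\ref{eq.meso}) and~(\ref{eq.micro}) hold for $H^t$. In this subsection $\lambda_i$, $u_i$ and $G$ denote its ordered eigenvalues, eigenvectors and resolvent.

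The main step is a monotonicity property. The eigenvalue density is proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|\;e^{-N\sum\lambda_i^2/4t}\,\mathcal F(\lambda),\qquad
\mathcal F(\lambda)=\E\int dO\,\exp\Big(\frac N{2t}\Tr\big(O\operatorname{diag}(\lambda)O^TH'\big)-\frac N{4t}\Tr H'^2\Big),
\]
where $dO$ is Haar measure. Differentiation gives $a_i\equiv\E[u_i^TH'u_i|\lambda]=(2t/N)\partial_i\log\mathcal F$. The function $\log\mathcal F$ is symmetric, and it is convex by H\"older's inequality. Comparing its gradients at $\lambda$ and at a transposition of $\lambda$ gives $(a_i-a_j)(\lambda_i-\lambda_j)\ge0$. Hence the numbers
\[
b_i=(\lambda_i-a_i)/t+2\Re m_*=t^{-1/2}\E[u_i^TXu_i|\lambda]+2\Re m_*
\]
satisfy $b_i\prec N$ and
\begin{equation}
b_j\le b_i+(\lambda_j-\lambda_i)/t\qquad\text{whenever }\lambda_i\le\lambda_j .
\label{eq.mono}
\end{equation}
This lets us bound each $b_i$ by averages over nearby eigenvalues.

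To compute the averages, put $P(z)=N^{-1}\sum_ib_i/(\lambda_i-z)$ and $\Xi(z)=t^{-1/2}\av{XG}+g^2+g'/N$. Then
\begin{equation}
P-|m_*|^2=\E[\Xi|\lambda]-(g-m_*)(g-\bar m_*)-g'/N .
\label{eq.P}
\end{equation}
In terms of the standard Gaussian variables $\xi_k$ that make up $X$, we have $\Xi=\sum_k(\xi_kv_k-\partial_kv_k)$ for a field $v$ with $\|v\|\lesssim t^{-1/2}N^{-3/2}\|G\|_2$ and $\|\nabla v\|_2\lesssim N^{-2}\|G\|_2^2$. Meyer's inequality~\cite{nualart} bounds the $L^p$ norm of such a sum, for $1<p<\infty$, by $C_p$ times the sum of the $L^p$ norms of $\|v\|$ and $\|\nabla v\|_2$. At the points of Eq.~(\ref{eq.meso}) we have $\|G\|_2^2=N\Im g/\Im z\prec N^2\varrho^2/n$. At those points, therefore,
\begin{equation}
P(z)-|m_*|^2\prec\varrho^2/n .
\label{eq.Pbound}
\end{equation}

For a large fixed $K$, take the weight
\[
f_y(x)=\prod_{k=1}^K\Big(1+\frac{(x-y)^2}{k^2\ell^2}\Big)^{-1}=\ell\sum_{k=1}^KC_k\Im\frac1{x-y-ik\ell},
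\]
where the $C_k$ are real constants with positive sum. For $y=E\pm2\ell'$, Eqs.~(\ref{eq.meso}) and~(\ref{eq.Pbound}) give $\sum_if_y(\lambda_i)\asymp n$ and $\sum_ib_if_y(\lambda_i)\prec\varrho$. The terms with $|\lambda_i-y|>\ell'$ are negligible, since there $f_y\lesssim n^{-K}$. We average Eq.~(\ref{eq.mono}) with these two weights, one on each side of $E$. As $\ell'/t\le\varrho/n$, the result is
\begin{equation}
\max_{|\lambda_i-E|\le\ell'}|b_i|\prec\varrho/n .
\label{eq.b}
\end{equation}

Now let $z=E+w/(N\Im m_*)$, with $w$ in a compact subset of the upper half plane, and let $z_k=E+ik\ell$. By partial fractions,
\[
f(x)\equiv\frac1{x-z}\prod_{k=1}^K\frac{z-z_k}{x-z_k}=\frac1{x-z}-\sum_{k=1}^K\frac{C'_k}{x-z_k},\qquad C'_k=O(1),\quad\sum_kC'_k=1 .
\]
The function $f$ is negligible for $|x-E|>\ell'$, and $|f(x)|\lesssim1/|x-z|$. Equation~(\ref{eq.micro}), used on dyadic scales, gives $N^{-1}\sum_i|f(\lambda_i)|\prec\varrho$. By Eq.~(\ref{eq.b}), $P(z)-\sum_kC'_kP(z_k)\prec\varrho^2/n$. Thus Eq.~(\ref{eq.Pbound}) also holds at the microscopic point $z$, and at $\bar z$.

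Put $h(w)=(g(z)-\Re m_*)/\Im m_*$ and $F=\prod_jh(w_j)\prec1$. Gaussian integration by parts gives
\[
\E[\Xi F]=\frac2{N^2}\,\E\sum_i\frac{\partial F/\partial\lambda_i}{\lambda_i-z}.
\]
Multiply Eq.~(\ref{eq.P}) by $F/(\Im m_*)^2$ and take expectations. The result is Eq.~(\ref{eq.loop}) for $H^t$, with error $O(n^{-1/2})$.

To remove the Gaussian component we use the interpolation of Ref.~\cite{KY}. Each entry is taken independently from $H^t$ with probability $u$, and from $H$ otherwise. Equation~(\ref{eq.micro}) holds for every $u\in[0,1]$. By a resolvent expansion it survives a change of one entry by at most $N^{-1/3}$. Every derivative of $h$ with respect to that entry is therefore $\prec(N\varrho)^{-1}\max_a\|Ge_a\|^2\prec\varrho$. By Cauchy's formula the same is true of the bracket in Eq.~(\ref{eq.loop}).

The two versions of an entry have equal means. Off the diagonal, their variances differ by $O(t/N^2)$ and their $k$th central moments by $O(tN^{-k/2})$ for $k\ge3$. On the diagonal the latter bound holds for $k\ge2$. A Taylor expansion of high fixed order, summed over the entries, shows that the $u$-derivative of the expectation is $\prec t\sqrt N\varrho\le n^{-6}$. So Eq.~(\ref{eq.loop}) holds for $H$. Since $\Im m_*\sim\varrho$, the convergence to ${\rm Sine}_1$ follows.

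\subsection{Far from the edge}

Let $d=1$, let $\gamma$ be rational or Diophantine, and let $|E|$ tend to a constant larger than 2. Then $N\varrho\asymp s\asymp\sqrt N$. We show that the levels fluctuate less than those of ${\rm Sine}_1$.

At $z_0=E+iN^{-1/3}$ the condition of Sec.~\ref{sec:locdens} holds, and $\beta\asymp N^{-1/3}$. The Appendix gives $G_{ab}(z_0)\prec1$ and $\|G(z_0)e_a\|\prec1$. These bounds persist when one entry changes by at most $1/s$. For $z=E+w/(N\varrho)$ with $w$ bounded, the resolvent identity then gives $\|G(z)e_a\|\prec N^{1/6}/|\Im w|$ and $G_{ab}(z)\prec1/|\Im w|$. The first two derivatives of $\sum_i(x_i-w)^{-1}$ with respect to $H_{ab}$ are thus $\prec N^{-1/6}|\Im w|^{-3}$. By the Helffer--Sj\"ostrand formula, those of $\mathcal X=\sum_if(x_i)$ are $\prec N^{-1/6}$ for each smooth, compactly supported $f$.

Let $\Theta$ be smooth, with $\Theta'$ compactly supported and $|\Theta'|\le1$. Flipping one edge changes $\Theta(\mathcal X)$ by $\pm s^{-1}\Theta'(\mathcal X)\,\partial\mathcal X/\partial H_{ab}$, with an error $\prec N^{-7/6}$. Also $\sum_{a<b}|\partial\mathcal X/\partial H_{ab}|^2\lesssim(N\varrho)^2\sum_if'(x_i)^2$. The Efron--Stein inequality gives
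\[
\Var\Theta(\mathcal X)\le C\,\E\Big[\Theta'(\mathcal X)^2\sum_if'(x_i)^2\Big]+o(1),
\]
with $C$ independent of $f$ and $\Theta$.

Take $f(x)=\varphi(x/R)^2$ for a fixed bump function $\varphi$, so that $f'^2\lesssim R^{-2}f$. The integrand is then at most a constant times $R^{-2}\Theta'(\mathcal X)^2\mathcal X$, a bounded continuous function of $\mathcal X$. Suppose that the process converged to ${\rm Sine}_1$. Passing to the limit, and then letting $\Theta$ tend to the identity, would give $\Var\mathcal X\lesssim R^{-2}\E\mathcal X\lesssim1/R$. But for ${\rm Sine}_1$ this variance has a positive limit as $R\to\infty$, because the form factor vanishes only linearly at the origin~\cite{mehta}. This contradiction proves the last part of the result.

\section{Some applications}\label{sec:appli}

\subsection{Number of large eigenvalues}

For $x\ge2$, a shift of contour gives $\int_x^\infty\Im m_0(E)\,dE=-\int_0^\epsilon\Re m_{\rm sc}(x+i\eta)\,d\eta$. By Eq.~(\ref{eq.main}), in every dimension and with high probability,
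\begin{equation}
\#\{i:\lambda_i>xs\}=\frac{N\epsilon}{\pi}\Big(\frac{x-\sqrt{x^2-4}}2+o(1)\Big).
\label{eq.tail}
\end{equation}
The same holds on the negative side. The number of eigenvalues outside $[-\sigma,\sigma]$ is therefore
\begin{equation}
N_\sigma\sim\frac{4N\Gamma}{\pi\sigma}\asymp\sqrt N\log^{d-1}N .
\end{equation}
Ref.~\cite{RG} found the order $\sqrt N$ for the ring. The constant depends on the arithmetic of $\gamma$ and is discontinuous at each rational.

The first order distribution of Ref.~\cite{RG} has $1/x$ in place of the bracket in Eq.~(\ref{eq.tail}). On the ring it therefore miscounts of order $\sqrt N$ eigenvalues. The difference corresponds to the displacement $\theta\mapsto\theta+1/\theta$. This appears there as a second order correction, and it is familiar from low rank perturbations~\cite{KYout,huang}.

\subsection{Shape of the edge}

Write $\lambda=\sigma-p_1+\Gamma u$. Near the edge, $m_{\rm sc}(z)=-1+\sqrt{z-2}+O(|z-2|)$. On a ring with rational or Diophantine $\gamma$, the number of eigenvalues with $u$ in a fixed interval $[u_1,u_2]$ is thus, with high probability,
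\begin{equation}
(1+o(1))\,\frac{N\epsilon^{3/2}}{\pi}\int_{u_1}^{u_2}\Big(\frac{\sqrt{u^2+1}-u}{2}\Big)^{1/2}du .
\end{equation}
This number is of order $N^{1/4}$, which exceeds the error in Eq.~(\ref{eq.main}). The profile joins the square root of the semicircle to an inverse square root tail.

\section{Conclusions}\label{sec:conclu}

A sharply bounded neighbourhood gives the substrate a spectrum with Cauchy tails. Its effect on the eigenvalue density of the random graph is a Lorentzian broadening of the semicircle. The resulting formula covers the bulk and the large eigenvalues in every dimension. On rings with rational or Diophantine $\gamma$ it also resolves the edge, where the level statistics are those of the GOE bulk.

Several questions remain open. For $d>1$ our error is too large to resolve the edge. The exponents for Diophantine $\gamma$ come from a lattice point estimate and need not be optimal. We have not identified the local statistics at a fixed relative distance outside the semicircle. Finally, we have assumed independent edges with $0<p_1,p_2<1$, so the sequential rewiring of Ref.~\cite{WS} is not covered.

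\section*{Appendix}

Here we prove Eq.~(\ref{eq.local}). We assume only the following. The matrix $D$ is real, symmetric and translation invariant. The matrix $W$ is real and symmetric, with independent centred entries for $a\le b$ and $\E|W_{ab}|^k\le C_kN^{-k/2}$. The variance matrix $S$ is translation invariant, has row sums 1, and satisfies $S_{ab}\ge c/N$ for $a\ne b$. Finally,
\begin{equation}
S_{ab}=\frac1N\sum_j\hat S_j(U_j)_{aa}(\bar U_j)_{bb},\qquad \sum_j|\hat S_j|\prec1,
\label{eq.fourier}
\end{equation}
where the $U_j$ are the diagonal matrices of the characters of $\mathbb Z_L^d$. For all the ensembles above, this follows from $\sum_j|\phi_i(j)|\lesssim L\log L$. Changing the diagonal of $S$ by a constant of order $1/N$ does not affect it.

We use the cumulant method of Ref.~\cite{HKR} and the stepwise descent in $\eta$ of Ref.~\cite{KY}. For bounded $\kappa$, the bounds have the form found in Ref.~\cite{CEH} for identically distributed entries.

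\subsection*{Preliminaries}

Translation invariance gives $M_{aa}=m$ and, by Eq.~(\ref{eq.ward0}), $\|Me_a\|\le1$. Also $\|M\|\le1/\beta$. Define
\[
T=M^{-1}(G-M)M^{-1},\qquad R=GM^{-1}=1+MT,\qquad \Psi=\sqrt{\beta/(N\eta)} .
\]
For a matrix, $T\prec\psi$ means $u^TTv\prec\psi$ uniformly over deterministic $u,v\in\mathbb C^N$ of norm at most 1. Along with Eq.~(\ref{eq.local}) we shall prove $T\prec\kappa\Psi\le\beta$.

Let $\xi_a=G_{aa}-m$, $\hat\xi_j=\av{\bar U_j(G-M)}$ and $\Lambda=\operatorname{diag}(S\xi)=\sum_j\hat S_j\hat\xi_jU_j$. Put $Y=(W+m+\Lambda)R$ and $Z=\av{MYM}$. Since $T=-(W+m)R$, we have
\begin{equation}
T=\Lambda-Y+\Lambda MT,\qquad (1-\av{M^2})(g-m)=-Z+\av{M\Lambda(G-M)}.
\label{eq.sc}
\end{equation}

If $T\prec\beta$, the identity $\eta G^*G=\Im G$ and $\Im M=\beta|M|^2$ give, for deterministic unit $v$,
\begin{equation}
R\prec1,\qquad (Gv)_a\prec1,\qquad \|Rv\|^2+\|Ge_a\|^2\prec\beta/\eta=N\Psi^2 .
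\label{eq.apriori}
\end{equation}
Writing $GBG=R(MBM)R^T$ and expanding $MBM$ in singular vectors, we get for deterministic $B$ and arbitrary $V$
\begin{equation}
\Tr(VGBG)\prec N\Psi^2\,\|V\|\,\|MBM\|_1 .
\label{eq.trace}
\end{equation}
Either $G$ may be conjugated here. By H\"older's inequality, $\|M^2U_jM\|_1\le N\chi$.

Let primes refer to the point $E+iK\eta$, with $K\ge1$. Then
\begin{equation}
T'\prec\beta'\quad\text{implies}\quad T\prec K^4\beta .
\label{eq.transfer}
\end{equation}
Indeed, $\omega$ maps the upper half plane to itself. The Schwarz--Pick lemma gives $\beta'\le K\beta$ and $|\omega-\omega'|\le K\min(\beta,\beta')$, so $\|M'M^{-1}\|\le2K$. Now write $G-M=(z-z')GG'+M'T'M'+(\omega'-\omega)MM'$, and use $\|Gv\|\le K\|G'v\|$ and Eq.~(\ref{eq.apriori}) at $z'$.

\subsection*{Fluctuations}

Suppose that $T\prec N^\delta\psi$, with $\psi$ deterministic and $\Psi\le\psi\le\beta$. We claim that, for an absolute constant $C$,
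\begin{equation}
Y\prec N^{C\delta}\Psi,\qquad Z\prec N^{C\delta}\mu\Psi\psi/\beta .
\label{eq.fluct}
\end{equation}

Let $\mathcal Z$ be either $u^TYv$ or $Z$. In $\E|\mathcal Z|^{2p}$ we expand one factor with the cumulant formula. This writes $\E[W_{ab}F]$ as a sum over $k\ge1$ of $\E\,\partial_{ab}^kF/k!$ times the $(k+1)$th cumulant of $W_{ab}$. Here $\partial_{ab}G=-G\Delta G$, with $\Delta=(e_ae_b^T+e_be_a^T)/(1+\delta_{ab})$. The entries of $G$ stay $\prec N^\delta$ when one $W_{ab}$ varies by at most $N^{-1/3}$, and all other factors are polynomially bounded. The remainder is therefore negligible at a large fixed order.

Consider a term with $k$ derivatives, in which $l$ of the other factors $\mathcal Z,\bar{\mathcal Z}$ are differentiated. By Young's inequality it suffices to bound its coefficient by the $(l+1)$th power of the claimed estimate. We omit the powers of $N^\delta$. They total $N^{O(\delta)(l+1)}$ when $k\le l+3$, and each further derivative comes with a spare factor $N^{-1/2}$.

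{\it The bound on $Y$.} With $y=Rv$ we have $\mathcal Z=\sum_{ab}u_a(W_{ab}y_b+S_{ab}G_{bb}y_a)$. Equation~(\ref{eq.sc}) gives
\[
\partial_{ab}\mathcal Z=(Ru)^T\Delta y-\sum_j\frac{\hat S_j\hat\xi_j}{\beta}(R\,\beta MU_ju)^T\Delta y
-\sum_{j,c}\frac{\hat S_j(\bar U_j)_{cc}\,u^TU_jy}{N}(RMe_c)^T\Delta\,RMe_c .
\]
This is a combination of products $(Rv_1)_a(Rv_2)_b$, with $v_1,v_2$ deterministic and of norm at most 1. The coefficients do not depend on $a,b$, and their absolute sum is $\prec1$. The derivatives of the coefficients obey the same bound. Call a factor $(Rv_1)_a$ a {\it leg} at $a$. Every derivative of $y_b$ or $\mathcal Z$ contains a leg at $a$ or $b$, and all its factors are $\prec1$.

For $k=1$, $l=0$, the terms with $G_{bb}y_a$ cancel. What remains is $\sum_{a\ne b}S_{ab}u_aG_{ba}y_b\prec N^{-1}\sum_b|y_b|\prec\Psi$. For $k=l=1$ we sum over $a$ first, using $\sum_aS_{ab}u_a(Rv_1)_a\prec1/N$. The two legs at $b$ then give $\Psi^2$.

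For $k\ge2$ the term is at most $N^{-(k-2)/2}\le\Psi^{k-2}$ times an average $N^{-3/2}\sum_{ab}|u_a|(\cdots)$. By the Cauchy--Schwarz inequality, this average gains $\Psi$ from one leg at $a$, and $\Psi$ from each of up to two legs at $b$. If $l\le k-2$, one gain suffices. If $l=k-1$, either $y_b$ is undifferentiated or a first derivative of $\mathcal Z$ occurs, and there are two gains. If $l=k$, both happen, and there are three. Each case gives $\Psi^{l+1}$.

{\it The bound on $Z$.} Put $Q=GM$ and $\Phi=\mu/(N\eta)\le\mu\Psi\psi/\beta$. Note that $\Psi^2\chi\le\Phi$ and $1/(N\beta)\le\Phi$. We have $Z=N^{-1}\sum_{ab}(W_{ab}Q_{ba}+S_{ab}G_{bb}Q_{aa})$. By Eq.~(\ref{eq.sc}), also
\[
Z=-(1-\av{M^2})(g-m)+\sum_j\hat S_j\hat\xi_j\zeta_j,\qquad \zeta_j=\av{MU_j(G-M)},
\]
where $\hat\xi_j\prec\psi$ and $\zeta_j\prec\chi\psi\le\mu$. Thus $\partial_{ab}Z$ is a combination of terms $N^{-1}(GBG)_{ab}$ of two kinds. In the first kind $B$ is unitary, and the total weight is $\prec\mu$. In the second, $B$ is $MU_j$ or its transpose, and the total weight is $\prec\psi$.

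For $k=1$, $l=0$, the terms with $G_{bb}Q_{aa}$ cancel. By Eqs.~(\ref{eq.fourier}) and~(\ref{eq.trace}), the rest is a combination of terms $N^{-2}\Tr(\bar U_jGMU_jG)\prec\Psi^2\chi\le\Phi$.

For $k=l=1$ we meet $N^{-3}\Tr(\bar U_jGMU_jGBG)$, with the last three factors possibly conjugated. For the first kind, Eq.~(\ref{eq.trace}) with $\|V\|\le1/\eta$ gives the contribution $\mu\Psi^2\chi/(N\eta)\le\Phi^2$. For the second kind, we write the middle $G$ as $M+MTM$. The first part is bounded by Eq.~(\ref{eq.trace}) and $\av{|M|^5}\le\chi/\beta^2$. In the second part, we expand in singular vectors the deterministic matrices on both sides of $T$, each of trace norm at most $N\chi$. The contribution is
\[
\prec\psi\,\frac{\Psi^2\chi}{N\beta^2}+\psi^2\Psi^2\chi^2\lesssim(\mu\Psi\psi/\beta)^2 .
\]

For $k\ge2$ we use the following bounds, where rms is the root mean square over $a,b$:
\[
\partial_{ab}^iQ_{ba}\prec\min(1,N\Phi)\ \ (i\ge0),\qquad \partial_{ab}^iZ\prec\Phi\ \ (i\ge1),\qquad
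\operatorname{rms}\big(|G_{ab}|+|Q_{ba}|+|\partial_{ab}Z|/\Phi\big)\prec\sqrt N\,\Phi .
\]
For $\eta\ge1$ they follow from $\|G\|,\|M\|\le1/\eta$ and $\mu\ge1/2$. For $\eta\le1$ we have $\mu\gtrsim\beta\ge\eta$, and the first follows from Eq.~(\ref{eq.apriori}). The second follows because the derivatives of $\hat\xi_j$ and $\zeta_j$ are $\prec\Psi^2$ and $\prec\Psi^2/\beta$. For the third, $\operatorname{rms}G\prec\Psi$ and $\operatorname{rms}Q\prec\Psi\av{|M|^4}^{1/2}\le\Psi\sqrt\mu/\beta$. Both are $\lesssim\sqrt N\Phi$, since $\mu\gtrsim\beta+\eta/\beta$. The bound $\|GBG\|_2\le\eta^{-1}\max(\|G\|_2,\|Q\|_2)$ then controls $\partial_{ab}Z$.

A term of order $k$ is $N^{-(k-1)/2}$ times an average over $a,b$. For $k\ge3$ the first two bounds give $\Phi^{l+1}$. For $k=2$, a factor $G_{ab}$ or $Q_{ba}$ is present unless $Q_{ba}$ is differentiated exactly once. In that case a first derivative of $Z$ or $\bar Z$ is present. The third bound gives $\Phi^{l+1}$ in both cases. This proves Eq.~(\ref{eq.fluct}).

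\subsection*{Stability}

Assume Eq.~(\ref{eq.fluct}), and put $x=\max_a|\xi_a|$ and $\tilde\Psi=N^{C\delta}\Psi$. We work on the event $x\le N^{-\tau/4}\beta/\kappa$. There the series $T=\sum_k(\Lambda M)^k(\Lambda-Y)$ can be cut at a fixed order with negligible error. Expanding each $\Lambda M$ in the deterministic contractions $\beta U_jM$ gives $T\prec x+\tilde\Psi$. Equation~(\ref{eq.sc}) then yields
\begin{equation}
\|\xi-FS\xi\|_\infty\prec\tilde\Psi+\frac{x^2}\beta,\qquad
g-m\prec\frac\kappa\beta\big(\tilde\Psi\psi+x(x+\tilde\Psi)\big),
\label{eq.self}
\end{equation}
where $F_{ab}=M_{ab}^2$.

Both $F$ and $S$ preserve the constant vectors and the vectors of mean zero. In the maximum norm, $F$ has norm at most 1. On vectors of mean zero, $S$ has norm at most $1-c/2$, as one sees by subtracting $c/N$ from each entry. So the first estimate controls $\xi$ minus its mean $g-m$, and the second controls the mean. Together they give $x\prec\kappa\tilde\Psi+\kappa x^2/\beta$, and hence $x\prec\kappa\tilde\Psi$.

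By hypothesis $\kappa\Psi\le N^{-\tau/2}\beta/\kappa$. For small $\delta$, the bound $x\le N^{-\tau/4}\beta/\kappa$ therefore improves with high probability to $x\le N^{-\tau/3}\beta/\kappa$. It also gives $T\prec\kappa\tilde\Psi\le\beta$.

For $\eta\ge10$, the identity $T=-(W+m)+(W+m)G(W+m)$ gives $\|T\|\prec1$, so Eq.~(\ref{eq.fluct}) holds with $\psi=\beta$. The identity $G-M=-MYM+M\Lambda G$ then gives $x\prec\Psi$. From $\eta=10$ we descend in a bounded number of steps, each dividing $\eta$ by $N^{\delta/4}$. In each step, Eq.~(\ref{eq.transfer}) supplies the hypothesis of Eq.~(\ref{eq.fluct}) with $\psi=\beta$. The bound on $x$ propagates through the step by continuity along a polynomially fine grid, and this restores $T\prec\beta$.

Since $\delta$ is arbitrary, $T\prec\kappa\Psi$ and $x\prec\kappa\Psi$. Finally, we use Eqs.~(\ref{eq.fluct}) and~(\ref{eq.self}) once more, with $\psi=\kappa\Psi$. This gives $g-m\prec\kappa^3\Psi^2/\beta$, which is Eq.~(\ref{eq.local}).

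\end{document}
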